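\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathrm M}
\newcommand{\Cred}{\mathrm C^\ast_{\mathrm{red}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A tracially AF algebra need not be $\mathcal Z$-absorbing]
{A short proof that a tracially AF algebra need not be $\mathcal Z$-absorbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Niu and Wang that a simple separable
unital exact tracially AF algebra can fail to absorb the Jiang-Su algebra. The
proof turns a central sequence directly into a conjugation-invariant mean.
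\end{abstract}

\maketitle

\section{Introduction}

Following Lin (\cite{Lin}), call a simple separable unital C*-algebra $A$
tracially AF (TAF) if it has the following approximation property. Given
finitely many elements $x_j\in A$, a tolerance $\varepsilon>0$, and a non-zero
$a\in A^+$, one can find a finite-dimensional C*-subalgebra $F$, with unit
$p\neq 0$, such that
\begin{enumerate}
\item each commutator $[x_j,p]$ has norm less than $\varepsilon$,
\item each $px_jp$ is within $\varepsilon$ of $F$, and
\item $\overline{aAa}$ contains a projection equivalent to $1-p$.
\end{enumerate}

By work of Matui and Sato (\cite{MS}), an infinite-dimensional nuclear TAF
algebra $A$ is $\Z$-absorbing: $A\cong A\otimes\Z$, where $\Z$ is the Jiang-Su
algebra. Niu and Wang (\cite{NW}) proved that nuclearity cannot be dropped, or
even weakened to exactness. Their examples come from a construction of
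D\u{a}d\u{a}rlat (\cite{Dad}) and a group $G$ which is not inner amenable. They
have since been used by Moradi and Amini (\cite{MA}).

The proof in \cite{NW} adapts the Property $\Gamma$ obstruction of \cite{GJS},
and has two parts. First, a certain state $\rho$ satisfies $\abs{\rho(u_n)}\to1$
on every central sequence of unitaries. This takes one chain of estimates for a
diagonal matrix entry and another for the off-diagonal entries. Second, every
state of a $\Z$-absorbing algebra tends to zero on some central sequence of
unitaries. This takes the Borel envelope of a dimension drop algebra, the
Radon-Nikodym and Kaplansky theorems, and a lifting theorem for unitaries.

In this note we keep the algebra and the state of \cite{NW}, as well as their
idea of taking Euclidean norms of vector-valued Fourier coefficients. We
assemble all these coefficients into a single measure on $G$. A change of
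variables shows that an almost central element has an almost
conjugation-invariant measure (Lemma \ref{measure}), and this replaces the first
part. The element need not be unitary, so the second part reduces to the fact
that $\Z$ has no ideal of codimension one. Inner amenability is used only
through its definition. For exactness, Eckhardt's appendix to \cite{NW} relies
on the homotopy invariance of quasidiagonality; we use finite sections of the
regular representation instead (Appendix \ref{app}).

Several ingredients are classical. Passing from central sequences to inner
invariant means is the idea of Effros (\cite{Effros}). The map
$h\mapsto h^{-1}th$ used below comes from the usual proof that amenable groups
are inner amenable. Characters on central sequence algebras were studied as an
obstruction to $\Z$-absorption by Kirchberg and R{\o}rdam (\cite{KR}).

\section{The main result and its proof}

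Throughout, $G$ is a discrete group with identity $e$, and $G\neq\{e\}$. A
\emph{mean} on $G$ is a finitely additive probability measure defined on all
subsets of $G$. As in \cite{Effros} and \cite{NW}, the group is \emph{inner
amenable} if it has a mean $m$, other than the point mass at $e$, with
$m(gEg^{-1})=m(E)$ for all $g\in G$ and $E\subseteq G$.

Write $u_g$ for the canonical unitaries of $\Cred(G)$ and $\tau$ for its
canonical trace. The Fourier coefficients $a(h)=\tau(au_h^*)$ of $a\in\Cred(G)$
satisfy
\begin{equation}\label{fourier}
\sum_{h\in G}\abs{a(h)}^2=\tau(a^*a),\qquad
(u_gau_g^*)(h)=a(g^{-1}hg),\qquad (au_g^*)(h)=a(hg).
\end{equation}

\subsection{D\u{a}d\u{a}rlat's algebras}\label{construction}

Let $D$ be a separable unital C*-algebra which is residually finite-dimensional
(RFD). Choose unital representations $\pi_i\colon D\to\M_{n_i}(\mathbb C)$,
$i\geq1$, such that every tail of the sequence separates points; for instance,
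repeat each member of a countable separating family infinitely often. Put
$k_1=1$ and $k_{i+1}=k_i(n_i+1)$, and let $A$ be the inductive limit of the
embeddings
$$\M_{k_i}(D)\to\M_{k_{i+1}}(D),\qquad
x\mapsto\diag\bigl(x,(\mathrm{id}\otimes\pi_i)(x)\bigr),$$
where the second block is regarded as a matrix over $\mathbb C1_D$. It is known
that $A$ is simple, separable, unital, and TAF (\cite{Dad}; Proposition 3.7.8
and Theorem 3.7.9 of \cite{Lin-book}). The separation hypothesis is needed only
for this fact. We identify each stage, including the first stage $D$, with its
image in $A$. Two properties are immediate from the connecting maps.
\begin{enumerate}
\item[(a)] Passing to a later stage only appends zeros to the first column of a
matrix. In particular, $x\mapsto x_{11}$ extends to a unital completely positive
map $P\colon A\to D$ which is the identity on $D$.
\item[(b)] At every stage, a contraction $d\in D$ appears as $\diag(d,T)$, where
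$T$ is a scalar matrix with $\norm{T}\leq1$.
\end{enumerate}

\begin{thm}[Niu and Wang]\label{main}
Suppose that $G$ is not inner amenable. Let $D$ be any separable unital RFD
C*-algebra with a surjective homomorphism $\theta\colon D\to\Cred(G)$, and let
$A$ be the TAF algebra of \ref{construction}. Then $A\ncong A\otimes\Z$, and $A$
is not nuclear. If $G$ is countable and exact, then $D$ can be chosen so that
$A$ is exact.

In particular, some simple separable unital TAF algebra is exact, non-nuclear,
and not $\Z$-absorbing.
\end{thm}

For the last assertion one takes the free group $G=\mathbf F_2$, which is exact
(\cite{Choi}) and not inner amenable (\cite{Effros}).

\subsection{The measure of an element of $A$}

Fix $t\in G\setminus\{e\}$, and for each $g\in G$ fix a contraction $d_g\in D$
with $\theta(d_g)=u_g$. Let $\rho$ be the state $\tau\circ\theta\circ P$ of $A$.

Given $x\in\M_{k_i}(D)$, apply $\theta$ entrywise and write the first column of
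$\theta(x)$ as $\binom{a}{c}$. Here $a\in\Cred(G)$, and $c$ is a column whose
entrywise Fourier coefficients are vectors $c(h)\in\mathbb C^{k_i-1}$. For
$E\subseteq G$, define a seminorm by
\begin{equation}\label{seminorm}
\norm{x}_E^2=\sum_{h\in E}\abs{a(h)}^2+\sum_{h\,:\,h^{-1}th\in E}\norm{c(h)}^2,
\end{equation}
using the Euclidean norm of $c(h)$. By (a), this does not depend on the stage.
By \eqref{fourier},
\begin{equation}\label{mass}
\norm{x}_E^2\leq\norm{x}_G^2=\tau(a^*a+c^*c)=\rho(x^*x)\leq\norm{x}^2.
\end{equation}
Hence $\norm{\cdot}_E$ extends to a seminorm on $A$ dominated by the C*-norm.

\begin{lem}\label{measure}
For every $x\in A$, the set function $E\mapsto\norm{x}_E^2$ is finitely
additive, and
\begin{enumerate}
\item $\norm{x}_G^2=\rho(x^*x)$ and $\norm{x}_{\{e\}}=\abs{\rho(x)}$,
\item $\norm{x}_{gEg^{-1}}\leq\norm{x}_E+\norm{[x,d_g]}$ for all $g\in G$ and
$E\subseteq G$.
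\end{enumerate}
\end{lem}

\begin{proof}
By continuity, we may assume that $x\in\M_{k_i}(D)$. Additivity is clear from
\eqref{seminorm}. Statement (1) follows from \eqref{mass} and the facts that
$a(e)=\rho(x)$ and that $h^{-1}th$ is never $e$.

For (2), write $d=d_g$. By (b), $\theta(d)=\diag(u_g,T)$ for a scalar
contraction $T$. So the first columns of $\theta(xdd^*)$ and $\theta(dxd^*)$ are
$$\begin{pmatrix}a\\ c\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}u_gau_g^*\\ Tcu_g^*\end{pmatrix},$$
respectively. By \eqref{fourier},
$$\norm{dxd^*}_{gEg^{-1}}^2
=\sum_{h\,:\,g^{-1}hg\in E}\abs{a(g^{-1}hg)}^2
+\sum_{h\,:\,(hg)^{-1}t(hg)\in E}\norm{Tc(hg)}^2\leq\norm{x}_E^2,$$
where the last step renames the summation variables and uses $\norm{T}\leq1$.
Therefore
$$\norm{x}_{gEg^{-1}}=\norm{xdd^*}_{gEg^{-1}}
\leq\norm{dxd^*}_{gEg^{-1}}+\norm{[x,d]d^*}
\leq\norm{x}_E+\norm{[x,d]}.\qedhere$$
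\end{proof}

\subsection{$\Z$-absorption forces inner amenability}

All we need to know about $\Z$ is that it is unital, simple, and
infinite-dimensional, and that $\Z\cong\Z\otimes\Z\otimes\cdots$ (\cite{JS}).

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A\cong A\otimes\Z$, so that
$A\cong A\otimes\Z\otimes\Z\otimes\cdots$. The inclusions of the successive
factors give unital homomorphisms $\iota_n\colon\Z\to A$ with
$\norm{[\iota_n(z),x]}\to0$ for all $z\in\Z$ and $x\in A$. Fix a free
ultrafilter $\omega$ on $\mathbb N$, and consider the state
$\sigma(z)=\lim_\omega\rho(\iota_n(z))$ of $\Z$.

The kernel of $\sigma$ is self-adjoint and has codimension one. It is not a left
ideal, since it would then be a two-sided ideal of $\Z$. Thus there are
$y,z\in\Z$ with $\sigma(z)=0$ and $\sigma(yz)\neq0$. The Cauchy-Schwarz
inequality gives $\sigma(z^*z)>0$, and we rescale $z$ so that $\sigma(z^*z)=1$.
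Define
$$m(E)=\lim_{n\to\omega}\norm{\iota_n(z)}_E^2,\qquad E\subseteq G.$$
By Lemma \ref{measure}, $m$ is finitely additive and
$$m(G)=\sigma(z^*z)=1,\qquad m(\{e\})=\abs{\sigma(z)}^2=0,\qquad
m(gEg^{-1})\leq m(E).$$
Applying the inequality to $g^{-1}$ and $gEg^{-1}$ shows that it is an equality.
So $G$ is inner amenable, a contradiction. Hence $A\ncong A\otimes\Z$.

If $A$ were nuclear, then so would be $D$, because of the retraction $P$, and so
would be its quotient $\Cred(G)$. Then $G$ would be amenable (\cite{Lance}). But
the image of a right-invariant mean under $h\mapsto h^{-1}th$ is a
conjugation-invariant mean vanishing on $\{e\}$, which is again a contradiction.

Finally, if $G$ is countable and exact, take $D$ from Proposition \ref{exact}.
Then $A$ is the closure of an increasing union of the exact algebras
$\M_{k_i}(D)$, and is therefore exact.
\end{proof}

\appendix

\section{An exact choice of $D$}\label{app}

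The following statement is known; see Corollary 5.3 of \cite{Brown} and
Eckhardt's appendix to \cite{NW}. We give an explicit construction. The algebra
is one of the finite section algebras considered by Roch (\cite{Roch}); for RFD
covers of general C*-algebras, see \cite{GM}. We use the standard fact that the
reduced crossed product of an exact C*-algebra by an exact discrete group is
exact (\cite{KW}; Theorem 10.2.9 of \cite{BO}).

\begin{prop}\label{exact}
If $G$ is countable and exact, then $\Cred(G)$ is a quotient of a separable
unital exact RFD C*-algebra.
\end{prop}

\begin{proof}
Exhaust $G$ by non-empty finite sets $F_1\subseteq F_2\subseteq\cdots$, and let
$p_n$ be the projection of $\ell^2(G)$ onto $\ell^2(F_n)$. Put
$$D=\mathrm C^*\bigl((p_nu_gp_n)_n : g\in G\bigr)
\subseteq\prod_n B(\ell^2(F_n)).$$
This algebra is separable and RFD, with unit $(p_n)_n$. We have
$p_nu_gp_n\to u_g$ in the strong* topology, and strong* convergence of bounded
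sequences is preserved by sums, products, adjoints, and uniform limits. So taking
the limit defines a surjective homomorphism $D\to\Cred(G)$.

Let $X=\mathbb N\times G$, with $G$ acting by left translation in the second
coordinate. On $\ell^2(X)=\bigoplus_n\ell^2(G)$, let $B$ be the C*-algebra
generated by $\ell^\infty(X)$ and the unitaries $v_g=\bigoplus_nu_g$. Since
$\bigoplus_np_n\in\ell^\infty(X)$, we have $D\subseteq B$. The crossed product
$\ell^\infty(X)\rtimes_{\mathrm{red}}G$ is generated on
$\ell^2(X)\otimes\ell^2(G)$ by the operators $f\otimes1$, for
$f\in\ell^\infty(X)$, and $v_g\otimes u_g$, for $g\in G$. The unitary
$$\delta_{(n,h)}\otimes\delta_s\mapsto\delta_{(n,h)}\otimes\delta_{h^{-1}s}$$
conjugates these to $f\otimes1$ and $v_g\otimes1$. Hence
$B\cong\ell^\infty(X)\rtimes_{\mathrm{red}}G$ is exact, and so is its subalgebra
$D$.
\end{proof}

\end{document}
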